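\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{rema}[prop]{Remark}

\def\ra{\rightarrow}
\def\bA{{\mathbb A}}
\def\bC{{\mathbb C}}
\def\bP{{\mathbb P}}
\def\bR{{\mathbb R}}

\title[Quartic double fourfolds]{An elementary proof of stable irrationality for very general quartic double fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hassett, Pirutka and Tschinkel on quartic double fourfolds, using only valuations, unique factorization and linear algebra.
\end{abstract}

\maketitle

\section{Introduction}

A quartic form $f$ in five variables defines a double cover of $\bP^4$, the quartic double fourfold
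$$
X_f=\{s^2+f(x,y,z,t,u)=0\}\subset \bP(2,1,1,1,1,1).
$$
The purpose of this note is to prove the following result by elementary means. In characteristic zero it is the main theorem of Hassett--Pirutka--Tschinkel \cite{HPT-double}.

\begin{theo}
\label{theo:main}
Over an uncountable field $k$ of characteristic $\neq 2$, the fourfold $X_f$ fails to be stably rational for very general $f$. More precisely, it is not stably rational over $\bar k$ whenever the coefficients of $f$ are algebraically independent over the prime field.
\end{theo}

The original proof applies the specialization method of Voisin \cite{Voisin} and Colliot-Th\'el\`ene--Pirutka \cite{CTP} twice, and most of its length goes into an explicit desingularization. Schreieder \cite{Sch-bundles,Sch-surfaces} showed that such computations can be replaced by the vanishing of a Brauer class along the exceptional divisors of an unspecified resolution. The simplest version of his argument that we know is due to Colliot-Th\'el\`ene \cite{CT}, who treats the related fourfolds of \cite{HPT} and specializes $R$-equivalence in place of rational equivalence. These proofs still pass to a smooth model of the special fiber, by Hironaka's theorem (or by alterations, as in \cite{Sch-slopes}). On that model they use unramified cohomology, the localization sequence for zero-cycles, and the pairing of zero-cycles with Brauer classes. The recent results on quartic hypersurfaces \cite{Ottem,BBPZ} rest on the same framework.

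We use none of these tools. We keep the example of \cite{HPT-double}, namely $V=X_{f_0}$ with
\begin{equation}
\label{eqn:special}
\begin{aligned}
f_0&=xyt^2+xzu^2+yzF,\\
F&=x^2+y^2+z^2-2(xy+xz+yz),
\end{aligned}
\end{equation}
over an algebraically closed field $\kappa$ of characteristic $\neq 2$. However, our invariant is defined at every point of $V$, singular or not, so that no other model is needed. Call a nonzero vector $(x,y,z,t,u)$ with entries in a field $K$ {\em split} if the form
$$
q=xA^2+yB^2+zC^2
$$
has a nontrivial zero in $K^3$. This depends only on the corresponding point of $\bP^4(K)$, and it is automatic when $xyz=0$. A point of $V(K)$ is split if its image in $\bP^4(K)$ is. We establish two properties:
\begin{itemize}
\item[({\bf G})] Generic point: the generic point of $V$ is not split over $\kappa(V)$.
\item[({\bf C})] Curves: if two points of $V(K)$ are the images of $0$ and $\infty$ under a morphism $\bP^1_K\ra V_K$, and one is split, then so is the other.
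\end{itemize}
Every point of $V(\kappa)$ is split, so no chain of rational curves over $\kappa(V)$ joins it to the generic point. On the other hand, a stably rational deformation of $V$ would produce such a chain, which can be read off from a Newton polygon. This gives:

\begin{theo}
\label{theo:val}
Let $k$ be an algebraically closed field with a valuation $\nu:k^\times\ra\bR$ whose residue field $\kappa$ has characteristic $\neq 2$. If $f$ is a quartic form over the valuation ring with reduction $f_0$, then $X_f$ is not stably rational.
\end{theo}

Several ingredients are borrowed. The conic $q=0$ represents the Brauer class found in \cite{HPT}, and (G) is the known nonvanishing of that class. Lemma~\ref{lemm:local} adapts the local computation of \cite{HPT} and \cite[Section 3]{CT}, and plays the role of Schreieder's vanishing condition. Lemma~\ref{lemm:legendre} is Legendre's theorem for polynomials; compare \cite{HC}. The Newton polygon makes explicit the specialization of $R$-equivalence, due to Madore and Koll\'ar (see \cite{Kollar} and \cite[Section 4]{CT}). It is used in the same way, for maps to $\bP^1$, in \cite[Proposition 3.1]{STZ}. We prove all of these statements below, in the form in which we need them.

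Properties (G) and (C) are proved in Sections~\ref{sect:generic} and \ref{sect:curves}, and the two theorems are deduced in Section~\ref{sect:proof}.

\section{The generic point of the special fiber}
\label{sect:generic}

In the chart $x=1$ the equation of $V$ reads
$$
s^2+yt^2+zg=0,\qquad g=u^2+y\bigl((z-1-y)^2-4y\bigr).
$$
As a polynomial in $t$, the expression $yt^2+zg$ has two distinct roots. Hence none of
$$
-(yt^2+zg),\qquad y(yt^2+zg),\qquad -y
$$
is a square in $\kappa(y,z,t,u)$. It follows that $V$ is integral, and that $-y$ is not a square in its function field $E=\kappa(y,z,t,u)(s)$.

\begin{prop}
\label{prop:generic}
The form $A^2+yB^2+zC^2$ has no nontrivial zero over $E$.
\end{prop}

This also follows from Witt's theorem on algebras split by the function field of a conic. We give the classical argument in concrete terms.

\begin{proof}
Let $\eta=\sqrt{-y}$, and let $\sigma$ be the involution of $E(\eta)$ over $E$. Put
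$$
M=\kappa(\eta,z,u),\qquad w=s+\eta t,\qquad\text{so that}\quad w\,\sigma(w)=-zg.
$$
The field $M(w)$ contains $\sigma(w)$, hence $s$ and $t$. Thus $E(\eta)=M(w)$ with $w$ transcendental over $M$, and $\sigma$ preserves the principal ideal domain $M[w,w^{-1}]$.

A nontrivial zero $(A,B,C)\in E^3$ has $C\neq 0$. Write $(A+\eta B)/C=a/b$ with $a,b$ coprime in $M[w,w^{-1}]$. Then
$$
a\,\sigma(a)=-z\,b\,\sigma(b).
$$
Since $z$ is a unit, $a$ divides $\sigma(b)$ and $b$ divides $\sigma(a)$. Therefore $a/\sigma(b)$ is a unit, say $cw^n$ with $c\in M^\times$, and we obtain
\begin{equation}
\label{eqn:norm}
-z=c\,\sigma(c)\,(-zg)^n.
\end{equation}
The polynomial
$$
g=u^2-\eta^2\bigl((z-1+\eta^2)^2+4\eta^2\bigr)
$$
is irreducible in $\kappa[\eta,z,u]$, because the expression in the large parentheses has distinct roots in $z$ and so is not a square. The primes $z$ and $g$ of this ring are fixed by $\sigma$, so both occur in $c\,\sigma(c)$ with even exponent. In \eqref{eqn:norm}, the exponent of $g$ now shows that $n$ is even, and the exponent of $z$ shows that $n$ is odd. This is a contradiction.
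\end{proof}

\section{Rational curves on the special fiber}
\label{sect:curves}

In this section $E$ may be any field containing $\kappa$. In coordinates, property (C) is the following statement.

\begin{prop}
\label{prop:curves}
Let
$$
\psi=\psi_iT^i+\dots+\psi_jT^j\in E[T]^5,\qquad \psi_i,\psi_j\in E^5\setminus\{0\},
$$
be such that $-f_0(\psi)$ is a square in $E(T)$. If the highest coefficient $\psi_j$ is split over $E$, then so is the lowest coefficient $\psi_i$.
\end{prop}

We solve $q=0$ first over some completions of $E(T)$, and then over $E(T)$ itself.

\subsection{Local solutions}

\begin{lemm}
\label{lemm:local}
Let $K\supset\kappa$ be a field, complete for a discrete valuation $v$ trivial on $\kappa$. Let $P=(x,y,z,t,u)\in K^5$ be an integral vector with $s^2+f_0(P)=0$ for some $s\in K$. If the reduction of $P$ is nonzero and split over the residue field, then $P$ is split over $K$.
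\end{lemm}

\begin{proof}
By Hensel's lemma, a unit whose reduction is a square is itself a square. We may assume $xyz\neq0$. There are three cases.

\smallskip
\noindent{\em Case 1: $v(x)=v(y)=v(z)=0$.}
Lift a nontrivial zero of the reduction of $q$ to an integral triple $(A,B,C)$ in which, say, $A$ is a unit. Then $-(yB^2+zC^2)/x$ has the same reduction as $A^2$, so it is a square, and $q$ has a nontrivial zero.

\smallskip
\noindent{\em Case 2: $v(x)=v(y)=v(z)>0$.}
One of $t,u$ is a unit. By the symmetry $(y,t)\leftrightarrow(z,u)$ we may suppose that it is $t$. Since $v(zF/x)>0$, we have $t^2+zF/x=w^2$ for some $w\in K^\times$. Then
$$
q(s/x,w,u)=(s^2+f_0(P))/x=0.
$$

\smallskip
\noindent{\em Case 3: $v(x),v(y),v(z)$ are not all equal.}
Rename $x,y,z$ as $a,b,c$, in an order such that $v(a)\le v(b)$ and $v(a)<v(c)$. As $F$ is symmetric, $F/a^2$ has the same reduction as $(1-b/a)^2$. If $b/a$ reduces to $1$, then $-b/a$ is a square, since $\sqrt{-1}\in\kappa$, and $P$ is split. Otherwise $F=w^2$ for some $w\in K^\times$. Put $C=xu^2+yw^2$. If $C=0$, then $(u,w,0)$ is a nontrivial zero of $q$. If $C\neq 0$, we get one from the identity
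$$
q(su+ytw,\,sw-xtu,\,C)=C\,(s^2+xyt^2+xzu^2+yzw^2),
$$
whose right side vanishes.
\end{proof}

\subsection{Global solutions}

\begin{lemm}
\label{lemm:legendre}
Let $x,y,z\in E[T]$ be nonzero. Suppose that the form $q=xA^2+yB^2+zC^2$ has a nontrivial zero over $E((1/T))$, and over the completion of $E(T)$ at each irreducible factor of $xyz$. Then it has a nontrivial zero over $E(T)$.
\end{lemm}

\begin{proof}
We may remove square factors from $x,y,z$. If an irreducible $p$ divides two of them, say $x$ and $y$, we may pass to $(x/p,y/p,pz)$. These operations lower $n=\deg(xyz)$ and preserve the hypothesis, and they do not change the conic. We may therefore assume that $xyz$ is squarefree.

Let $p$ be an irreducible factor of $z$. Take a zero $(A,B,C)$ of $q$ in the completion at $p$, with integral entries not all divisible by $p$. If $p\mid B$, then $p\mid A$, so $p^2\mid zC^2$ and $p\mid C$. Thus $B$ is a unit, and there is an $r\in E[T]$ with $xr^2+y\equiv 0 \pmod p$. For a triple $(A,B,C)\in E[T]^3$, the congruence $A\equiv rB\pmod p$ amounts to $\deg p$ linear conditions over $E$, and it implies $p\mid q(A,B,C)$. Treating the factors of $x$ and $y$ in the same way, we find $n$ linear conditions which together imply
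$$
xyz\mid q(A,B,C).
$$
It is now enough to find an $E$-subspace $W\subset E[T]^3$ of dimension $>n$ on which all values of $q$ have degree $<n$. A nonzero element of $W$ satisfying the $n$ conditions is then a zero of $q$.

Put
$$
\alpha=\tfrac12\deg(yz),\qquad \beta=\tfrac12\deg(xz),\qquad\gamma=\tfrac12\deg(xy),
$$
so that $\alpha+\beta+\gamma=n$. The triples with $\deg A<\alpha$, $\deg B<\beta$, $\deg C<\gamma$ form a space $W_0$ of dimension $\lceil\alpha\rceil+\lceil\beta\rceil+\lceil\gamma\rceil$, on which $\deg q<n$. We take $W=W_0$ unless $\alpha,\beta,\gamma$ are all integers.

In the remaining case, the form $T^{-n}q(T^\alpha A,T^\beta B,T^\gamma C)$ has coefficients in $E[[1/T]]$. By the hypothesis at infinity, its reduction modulo $1/T$ has a nontrivial zero $(a,b,c)\in E^3$. We take
$$
W=W_0\oplus E\cdot(aT^\alpha,bT^\beta,cT^\gamma).
$$
On this space the values of $q$ have degree $\le n$, and the coefficient of $T^n$ vanishes by the choice of $(a,b,c)$.
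\end{proof}

\subsection{Proof of Proposition~\ref{prop:curves}}
Write $\psi=(x,y,z,t,u)$. Dividing $\psi$ by the greatest common divisor of its entries only rescales its lowest and highest coefficients, and $-f_0(\psi)$ remains a square. We may thus assume that the entries have no common factor; in particular $i=0$. If $xyz=0$, then $\psi_0$ is split, so assume $xyz\neq0$.

Modulo an irreducible factor of $xyz$, the vector $\psi$ is nonzero, and it is split because one of $x,y,z$ vanishes. At infinity, $T^{-j}\psi$ is integral and reduces to the split vector $\psi_j$. By Lemma~\ref{lemm:local}, the hypothesis of Lemma~\ref{lemm:legendre} is satisfied. Hence $xA^2+yB^2+zC^2=0$ for some $A,B,C\in E[T]$ without common factor. Setting $T=0$ shows that $\psi_0$ is split.
\qed

\section{Proof of Theorems~\ref{theo:main} and \ref{theo:val}}
\label{sect:proof}

We use two standard facts about a real valuation on a field. It extends to any algebraic extension. It also extends to a field of rational functions, by giving a polynomial the least valuation of its coefficients (Gauss's lemma). This second extension has the same value group, and its residue field is the field of rational functions over the original residue field.

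\begin{proof}[Proof of Theorem~\ref{theo:val}]
Since $k$ is algebraically closed, so is $\kappa$, and the group $\Gamma=\nu(k^\times)$ is divisible.

\smallskip
\noindent(1) {\em Reduction.}
Extend $\nu$ to $K=k(y,z,t,u)$ by Gauss's lemma. The element $-f(1,y,z,t,u)$ is a unit whose reduction is not a square, as noted in Section~\ref{sect:generic}. Hence $X_f$ is integral, with function field $L=K(s)$, and for $a,b\in K$ we have
$$
\tfrac12\,\nu(a^2-b^2s^2)=\min\{\nu(a),\nu(b)\}.
$$
Define $\nu(a+bs)$ to be this common value. This is a valuation on $L$, with value group $\Gamma$ and residue field $E=\kappa(V)$.

For a nonzero $P\in L^5$, let $\nu(P)$ be the least valuation of an entry. Let $\bar P\in\bP^4(E)$ be the point obtained by rescaling $P$ to valuation zero and reducing.

\smallskip
\noindent(2) {\em A rational curve.}
Suppose that $X_f$ is stably rational, and let $X^\circ\subset X_f$ be the chart $x=1$. For some $m$, a dense open set $U\subset\bA^{4+m}$ is isomorphic to an open subset of $X^\circ\times\bA^m$. Let $\rho:U\ra X^\circ$ be the projection. Its generic fiber is a nonempty open subset of $\bA^m_L$, so some $a\in U(L)$ maps to the generic point $(s,y,z,t,u)\in X^\circ(L)$. Choose any $b\in U(k)$. The rational map
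$$
\bP^1_L\dashrightarrow X^\circ_L,\qquad T\mapsto\rho\Bigl(\frac{a+Tb}{1+T}\Bigr),
$$
is defined at $0$ and $\infty$, with values $\rho(a)$ and $\rho(b)$. Its projection to $\bP^4$ is given by a vector of polynomials without common factor,
$$
\varphi=\varphi_0+\varphi_1T+\dots+\varphi_dT^d\in L[T]^5,\qquad \varphi_0,\varphi_d\neq0.
$$
The polynomial $-f(\varphi)$ is a square in $L(T)$, so it equals $S^2$ for some $S\in L[T]$.

The vector $\varphi_0$ is proportional to $(1,y,z,t,u)$, so $\bar\varphi_0$ is not split over $E$, by Proposition~\ref{prop:generic}. The vector $\varphi_d$ is proportional to a vector in $k^5$, so $\bar\varphi_d$ lies in $\bP^4(\kappa)$ and is split.

\smallskip
\noindent(3) {\em The Newton polygon.}
Consider the lower convex hull of the points $(n,\nu(\varphi_n))$ with $\varphi_n\neq0$. Its first and last vertices have abscissae $0$ and $d$. By (2), there are consecutive vertices, with abscissae $i<j$, such that $\bar\varphi_j$ is split and $\bar\varphi_i$ is not. As $\Gamma$ is divisible, we can choose $\lambda,\mu\in k^\times$ with
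$$
\nu(\mu\lambda^i\varphi_i)=\nu(\mu\lambda^j\varphi_j)=0.
$$
By convexity $\nu(\mu\lambda^n\varphi_n)\ge0$ for all $n$, with strict inequality for $n<i$ and for $n>j$. Thus $\mu\varphi(\lambda T)$ is integral, and its reduction has the form
$$
\psi=\psi_iT^i+\dots+\psi_jT^j\in E[T]^5,
$$
where $\psi_i$ and $\psi_j$ represent $\bar\varphi_i$ and $\bar\varphi_j$. Moreover,
$$
-f\bigl(\mu\varphi(\lambda T)\bigr)=\bigl(\mu^2S(\lambda T)\bigr)^2.
$$
By Gauss's lemma $\mu^2S(\lambda T)$ has integral coefficients, so $-f_0(\psi)$ is a square in $E[T]$. This contradicts Proposition~\ref{prop:curves}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Let $k_0$ be the prime field. The forms whose coefficients are algebraically dependent over $k_0$ lie in a countable union of hypersurfaces, so it suffices to prove the second assertion.

The coefficients of $f-f_0$ are again algebraically independent. Complete them to a transcendence basis $\mathcal B$ of $\bar k$ over $k_0$. The order of vanishing at the origin is a valuation on $k_0(\mathcal B)$ which is trivial on $k_0$ and takes the value $1$ on each element of $\mathcal B$. Extend it to $\bar k$. The residue field has characteristic $\neq2$, and $f$ reduces to $f_0$. By Theorem~\ref{theo:val}, $X_f$ is not stably rational over $\bar k$, and hence not over $k$.
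\end{proof}

\begin{rema}
Step (2) needs only a morphism from an open subset of affine space to $X^\circ$ which has a rational section. Both theorems therefore hold with ``retract rational'' in place of ``stably rational''. The argument does not address universal $\mathrm{CH}_0$-triviality, which is also disproved in the course of the proof in \cite{HPT-double}.
\end{rema}

\begin{rema}
Extending the $p$-adic valuation to $\bC$, we see from Theorem~\ref{theo:val} that the complex fourfold
$$
s^2+f_0+p\,(x^4+y^4+z^4+t^4+u^4)=0
$$
is not stably rational for any odd prime $p$. It is smooth for all but finitely many $p$, since the Fermat quartic is smooth.
\end{rema}

\end{document}
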